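\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\begin{center}
{\Large\bf Anti-gravity beyond the linear approximation\\[2mm]
in a brane world with metastable gravitons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study static solutions of the full Einstein equations in the
five-dimensional three-brane model with quasi-localized gravitons. For any
isolated configuration, black holes included, the potential on the positive
tension brane at ultra-large distances is shown to be a purely scalar term
$Q/r$. We derive an exact sum rule relating $Q$ to the five-dimensional mass
$E$. If matter obeys $\rho\ge p_1+p_2+p_3$, every solution other than the
background has $0<Q<G_4E/3$. Thus non-linear effects always weaken the
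anti-gravity of the linearized theory, but can neither remove nor reverse it,
and static configurations have positive mass although the model contains a
ghost. A family of exact solutions shows that the constant $1/3$ is optimal.
\end{abstract}

Gregory, Rubakov and Sibiryakov \cite{GRS} found that in the brane model of
Refs.~\cite{model}, where the graviton is metastable, a mass $M$ repels distant
test particles. At intermediate distances the model reproduces linearized
General Relativity \cite{GRS,CEH}, but beyond a scale $r_c$ the potential is
$+G_4M/3r$. It was argued in Refs.~\cite{ghost} that such models involve
negative energy, and Pilo, Rattazzi and Zaffaroni \cite{PRZ} traced the
repulsion to a radion with a kinetic term of the wrong sign. Csaki, Erlich,
Hollowood and Terning \cite{CEHT} recovered it by reducing the model to
brane-induced gravity with an additional ghost. All these calculations of the
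potential are linear. In massive and brane-induced gravity, however, non-linear
terms are known to alter the field of a star drastically \cite{Vain}. Moreover,
the linear repulsion is sourced by the trace of the energy-momentum tensor, so
it gives no information about black holes. Strong radion fields have been studied in the
compact two-brane model, by a derivative expansion \cite{Wiseman} and through
the first law of black hole mechanics \cite{FE}, where the $1/r$ term in the
inter-brane distance appears as a charge alongside the mass. We know of no
non-linear result on the repulsion in the model with metastable gravitons.

In this note we treat static configurations of that model exactly, with no
assumption of weak fields or of spatial symmetry. We find that anti-gravity
persists, that its strength is bounded by the value of Ref.~\cite{GRS}, and that
the deficit is an explicit positive integral over the bulk. The key observation
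is that the negative tension brane is exactly a minimal surface when seen from
one side, and has constant mean curvature when seen from the other. This allows
us to adapt two tools of Riemannian geometry. One is the Bochner identity for
harmonic coordinates, used for the ADM mass by Bartnik \cite{Bartnik}. The other
is the comparison argument for manifolds with two boundaries, due to Kasue and
to Croke and Kleiner \cite{Kasue}.

Let us first describe the model. We use mostly plus signature and keep one half
of the mirror-symmetric space-time. Matter lives on a brane $\Sigma_+$ of tension
$\sigma$. A slab $W$ separates it from a brane $\Sigma_-$ of tension
$-\sigma/2$, beyond which lies the exterior region $X$. The field equations are
$R_{AB}=-4k^2g_{AB}$ in $W$ and $R_{AB}=0$ in $X$, with $k=4\pi G_5\sigma/3$.
Newton's constant at intermediate distances is $G_4=kG_5$. The background is
\be
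ds^2=\begin{cases}
dw^2+e^{2kw}\eta_{\mu\nu}dx^\mu dx^\nu & \text{in $W$},\quad 0\le w\le z_c,\\
dy^2+\eta_{\mu\nu}dx^\mu dx^\nu & \text{in $X$},\quad y\ge0,
\end{cases}
\label{bg}
\ee
with $\Sigma_-$ at $w=y=0$ and $z_c>0$. Proper lengths and times on $\Sigma_+$
exceed the coordinate ones by the factor $a_+=e^{kz_c}$, and $r_c=a_+^3/k$. We
orient all normals in the direction leading from $X$ towards $\Sigma_+$, and
regard extrinsic curvatures as matrices $K^\mu{}_\nu$. The junction conditions
are
\be
K^\mu{}_\nu\big|_{\Sigma_+}=k\delta^\mu_\nu
+4\pi G_5\Big(T^\mu{}_\nu-\frac13\delta^\mu_\nu T^\lambda{}_\lambda\Big),
\qquad
\big(K_W-K_X\big)\big|_{\Sigma_-}=k .
\label{junc}
\ee
In terms of $\tau\equiv-T^\lambda{}_\lambda=\rho-p_1-p_2-p_3$, the mean curvature
of $\Sigma_+$ is $4k+4\pi G_5\tau/3$.

We call a static solution {\it isolated} if it has the following two properties.
First, continuation to periodic imaginary time turns $W$ and $X$ into smooth,
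complete, connected Riemannian manifolds, bounded by the connected and disjoint
branes. This admits stars, a non-degenerate black hole, or several black holes
of equal temperature, located anywhere. From now on we work with this Riemannian
metric, for which the equations above keep their form.

Second, the solution approaches the background outside a compact set, at a rate
set by some exponent $1/2<s<1$. Namely, $X$ is there a half-space with coordinates
$(t,x^i,y\ge0)$ and metric $\delta_{AB}+h_{AB}$, where
\be
h_{AB}=O(R^{-s}),\qquad R^2=r^2+y^2,\quad r^2=x^ix^i .
\label{fallX}
\ee
The slab is there covered by Gaussian normal coordinates based on $\Sigma_-$, with metric
$dw^2+\gamma_{\mu\nu}dx^\mu dx^\nu$ and $0\le w\le z_c+u(x)$. Writing
$\frac12\gamma^{-1}\partial_w\gamma=k+S$, we require
\be
e^{-2kw}\gamma-\delta,\ \ S,\ \ u\ =\ O(r^{-s}),
\qquad T^\mu{}_\nu=O(r^{-2-2s}).
\label{fallW}
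\ee
The symbol $O$ is understood to gain one inverse power of distance for each
derivative in $x^i$ or $y$. These conditions are weaker than the fall-off of the
linear solution, and presuppose nothing about the form of the far field.

We will show that the metric on $\Sigma_+$ of any isolated solution, in proper
coordinates $\bar x^\mu=a_+x^\mu$ and real time, is
\be
\bar g_{\mu\nu}=\Big(1+\frac{2Q}{\bar r}\Big)\eta_{\mu\nu}+O(\bar r^{-2s})
\label{far}
\ee
for a constant $Q$. Hence $V\simeq Q/\bar r$, and $Q>0$ means repulsion. We will also
show that the lapse $N$ in $X$ obeys
\be
N^2=1-\frac{m}{R^2}+o(R^{-2}),\qquad m\equiv\frac{8G_5}{3\pi}\,a_+E .
\label{mass}
\ee
This defines $E$, the usual five-dimensional mass of the mirror-symmetric
space-time, referred to clocks on $\Sigma_+$. We will then relate $Q$ to $E$,
and finally determine the sign of $Q$.

We begin with the negative tension brane. By (\ref{junc}), its extrinsic
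curvature is $k+S$ in $W$ and $S$ in $X$. The Gauss equation gives its intrinsic
scalar curvature from either side, so
\[
(4k+\tr S)^2-\tr(k+S)^2-12k^2=(\tr S)^2-\tr S^2 .
\]
All non-linear terms cancel, leaving the exact condition
\be
\tr S=0\qquad\text{on }\Sigma_- .
\label{min}
\ee
Inside the slab, the tangential Einstein equations and the Raychaudhuri equation
read
\begin{align}
\partial_wS+(4k+\tr S)S+k\tr S&=\Ric(\gamma),\label{evol}\\
\partial_w\tr S+2k\tr S&=-\tr S^2 .\label{ray}
\end{align}
Equations (\ref{min}) and (\ref{ray}) imply that $\tr S\le0$ wherever the normal
coordinates exist.

Next we choose harmonic coordinates in $X$, as in Refs.~\cite{Bartnik,ABL}. We
require $\Delta x^i=\Delta y=0$, where $\Delta$ is the five-dimensional
Laplacian, with $y=0$ and with vanishing normal derivative of $x^i$ on
$\Sigma_-$. Time is harmonic automatically. At large $R$ these problems are small
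perturbations of the flat ones, so they are solved by iteration, and the
coordinates change by $O(R^{1-s})$. This preserves (\ref{fallX}) and
(\ref{fallW}). We make $y$ harmonic on all of $X$ by cutting it off and adding
the decaying solution of a Dirichlet problem with a compactly supported source.
It is then the unique function with
\be
\Delta y=0\ \text{ in }X,\qquad y=0\ \text{ on }\Sigma_-,
\label{ydef}
\ee
which approaches the original coordinate $y$ up to $o(R)$. It need not be a good
coordinate in the strong field region.

On $\Sigma_-$ one has $\Delta y=\nabla_n\nabla_ny+(\tr S)\,\partial_ny$, so
(\ref{min}) gives $\nabla_n\nabla_ny=0$. Together with the Bochner identity in
the Ricci-flat region $X$, this yields
\be
\Delta|\nabla y|^2=2|\nabla\nabla y|^2\ \text{ in }X,\qquad
\partial_n|\nabla y|^2=0\ \text{ on }\Sigma_- .
\label{boch}
\ee
Since $|\nabla y|^2=g^{yy}$, the exterior problem at large $R$ becomes
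\be
\begin{gathered}
\Delta_0h_{AB}=O\big(|h||\partial^2h|+|\partial h|^2\big),\\
h_{iy}=0,\qquad \partial_yh_{yy}=0,\qquad
\partial_yh_{\mu\nu}=-2\sqrt{g_{yy}}\,S_{\mu\nu}\qquad\text{at }y=0 .
\end{gathered}
\label{ext}
\ee
Here $\Delta_0=\Delta_3+\partial_y^2$ is the flat Laplacian in $(x^i,y)$.

We need one standard property of $\Delta_0$, which follows from its image
Green's functions. Let $\phi\to0$ at infinity, let
$\Delta_0\phi=O(R^{-2-\alpha})$, and at $y=0$ let either
$\partial_y\phi=O(r^{-1-\alpha})$ or $\phi=0$. Then
\be
\phi=O(R^{-\alpha})\quad(0<\alpha<2),\qquad
\phi=\frac{C}{R^2}+O(R^{-\alpha})\quad(2<\alpha<3),
\label{lem}
\ee
with $C=0$ in the Dirichlet case.

The far field is now found by passing twice between the slab and the exterior.
The extrinsic curvature of the graph $w=z_c+u$ is
$k+S^\mu{}_\nu-D^\mu D_\nu u+O(|\partial u|^2)$, where $D$ is the connection of
$\gamma$. So (\ref{junc}) gives
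\be
S^\mu{}_\nu\big|_{\Sigma_+}=a_+^{-2}\,\partial_\mu\partial_\nu u+O(r^{-2-2s}).
\label{top}
\ee
Both this boundary value and $\Ric(\gamma)$ are $O(r^{-2-s})$. Viewing
(\ref{evol}) as a linear ordinary differential equation with bounded
coefficients on a bounded interval, we obtain $S=O(r^{-2-s})$ throughout the
slab. By (\ref{min}) and (\ref{ray}), $\tr S=O(r^{-4-2s})$. The trace of
(\ref{top}) is then $\Delta_3u=O(r^{-2-2s})$, and since $1<2s<2$,
\be
u=\frac br+O(r^{-2s})
\label{u}
\ee
for some constant $b$. Applying (\ref{lem}) with $\alpha=2s$ to (\ref{ext}), we
find $h_{AB}=O(R^{-2s})$.

We return to the slab with this information. Since
$\partial_w(e^{-2kw}\gamma)=2e^{-2kw}\gamma S$, we now have
$e^{-2kw}\gamma=\delta+O(r^{-2s})$ at all $w$. The metric induced on $\Sigma_+$
is therefore $a_+^2e^{2ku}\delta_{\mu\nu}+O(r^{-2s})$. This proves (\ref{far}),
with $Q=ka_+b$. Furthermore, $\Ric(\gamma)=O(r^{-2-2s})$, so (\ref{evol}) reduces
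to $\partial_w(e^{4kw}S)=O(r^{-2-2s})$. Combining this with (\ref{top}) and
(\ref{u}) gives
\be
S_{\mu\nu}\big|_{\Sigma_-}=q\,\partial_\mu\partial_\nu\frac1r+O(r^{-2-2s}),
\qquad q=a_+^2b=\frac{a_+Q}{k}.
\label{bend}
\ee
In other words, $\Sigma_-$ is bent into the exterior by $q/r$, and the bending is
tied exactly to the scalar charge.

To solve (\ref{ext}) with these data, introduce
\[
\Psi=\frac2\pi\Big(\frac yr\arctan\frac ry+\ln R\Big).
\]
One checks that $\Delta_0\Psi=0$, that $\partial_y\Psi=1/r$ at $y=0$, and that
$\Delta_3\Psi=2/(\pi R^2)$. The right hand side of (\ref{ext}) is now
$O(R^{-2-4s})$, so (\ref{lem}) applies with $\alpha=1+2s$. Up to
$O(R^{-1-2s})$,
\be
h_{tt}=-\frac m{R^2},\qquad h_{yy}=\frac c{R^2},\qquad h_{iy}=0,\qquad
h_{ij}=-2q\,\partial_i\partial_j\Psi+\frac{C_{ij}}{R^2},
\label{hexp}
\ee
with constants $m$, $c$ and $C_{ij}$. This proves (\ref{mass}).

These constants are related by the harmonic gauge conditions
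$\partial_Bh_{AB}-\frac12\partial_Ah_{BB}=O(R^{-1-4s})$. At order $R^{-3}$, the
$y$ component says that $h_{BB}=2c/R^2$. The $i$ components then give
$C_{ij}=(c+4q/\pi)\delta_{ij}$. Evaluating the trace of (\ref{hexp}) directly, we
get $2c=-m+c-4q/\pi+3(c+4q/\pi)$, that is,
\be
c=\frac m2-\frac{4q}\pi .
\label{c}
\ee
(It follows that $C_{ij}=\frac12m\,\delta_{ij}$, as in the Tangherlini metric.)

We now integrate (\ref{boch}) over $X$ and divide by the period of $t$. The brane
contributes no flux, and horizons are smooth interior loci of the Riemannian
space. At infinity $|\nabla y|^2=1-c/R^2+\dots$, and a hemisphere has area
$\pi^2R^3$. Hence
\be
I\equiv\int_XN\,|\nabla\nabla y|^2\,dV=\pi^2c ,
\label{I}
\ee
where $dV$ is the volume element of a static slice and the norm is the
five-dimensional one. Equations (\ref{c}) and (\ref{I}) give
$q=\pi m/8-I/4\pi$. By (\ref{mass}) and (\ref{bend}), this is the exact sum rule
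\be
Q=\frac13\,G_4E-\frac{k}{4\pi a_+}\int_XN\,|\nabla\nabla y|^2\,dV .
\label{sum}
\ee
No energy condition has been used. The first term is the result of
Ref.~\cite{GRS}, and the second contains all non-linear corrections. In
particular, $Q\le G_4E/3$ for every isolated solution.

The sum rule leaves open whether the corrections can cancel the repulsion. We
now show that they cannot if $\tau\ge0$, a condition which holds for dust, for
radiation and in vacuum.

Let $d_\pm$ be the distance within $W$ from $\Sigma_\pm$, and let $d_0$ be the
infimum of $d_-$ on $\Sigma_+$, so that $d_++d_-\ge d_0$. The expansion $\theta$
of geodesics leaving either brane orthogonally obeys
$\theta'\le4k^2-\theta^2/4$. By (\ref{min}) it starts from $4k$ on $\Sigma_-$. By
(\ref{junc}) it starts from $-4k-4\pi G_5\tau/3\le-4k$ on $\Sigma_+$. Therefore
\be
\Delta d_-\le4k,\qquad \Delta d_+\le-4k
\label{comp}
\ee
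wherever the shortest paths to one brane avoid the other. At cut points these
inequalities hold in the sense of barriers, for which the strong maximum
principle remains valid \cite{Calabi}.

Suppose first that the infimum $d_0$ is attained. Then the set $Z$ of interior
points of $W$ with $d_++d_-=d_0$ is non-empty, and it is closed in the interior.
Near a point of $Z$ both distances are less than $d_0$, so a shortest path to one
brane cannot touch the other. By (\ref{comp}), $d_++d_-$ is superharmonic there.
It attains its minimum, so it is locally constant. Thus $Z$ is also open and fills the
interior of $W$. It follows that $\Delta d_-=4k$, so $d_-$ is smooth, and
(\ref{ray}) gives $S=0$ in all of $W$. The brane $\Sigma_+$ is a level set of
$d_-$, so $T^\mu{}_\nu=0$, $u=0$ and $Q=0$.

Such a solution is the background. Indeed, $\Sigma_-$ is Ricci-flat by
(\ref{evol}), so $N$ is harmonic on its three-dimensional static slice. Since $N$
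vanishes on horizons and $N=1+O(r^{-2s})$ with $2s>1$, integration by parts gives
$\int|\nabla N|^2=0$ over this slice. Hence $N=1$ on $\Sigma_-$, and the slice is
Ricci-flat. Being three-dimensional, complete and asymptotically Euclidean, it is
flat $\mathbb R^3$. From (\ref{mass}) at $y=0$ we get $E=0$. Then (\ref{sum})
gives $\nabla\nabla y=0$, so $X$ is the flat product of $\Sigma_-$ with a
half-line.

For any other solution, therefore, the infimum is not attained. At large $r$ we
have $d_-=z_c+u\to z_c$ on $\Sigma_+$. So $d_0=z_c$, and $d_->z_c$ at every point
of $\Sigma_+$. In particular $u>0$ at large $r$.

It remains to exclude that $u$ falls faster than $1/r$. Let $\Delta_+$ and
$|du|$ refer to the metric induced on $\Sigma_+$, and let $\nu$ be the unit
normal to this brane. Restricting the function $w$ to $\Sigma_+$, we have at
large $r$
\[
\Delta_+u=\Delta w-\nabla_\nu\nabla_\nu w
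-\Big(4k+\frac{4\pi}3G_5\tau\Big)\sqrt{1-|du|^2}\ \le\ 4k\,|du|^2 .
\]
Here we used $\Delta w=4k+\tr S\le4k$, and the fact that the Hessian of $w$,
which is $k+S$ on tangential vectors, is non-negative at large $r$. Hence
$v=1-e^{-4ku}$ is positive and superharmonic for $r\ge r_0$, with $r_0$ large
enough. The function $\varphi=r^{-1}+r^{-1-s/2}$ is subharmonic there, because
the metric corrections to $\Delta_+\varphi$ are only $O(r^{-3-s})$. Choose
$\epsilon>0$ such that $v\ge\epsilon\varphi$ at $r=r_0$. Both functions vanish at
infinity, so the inequality holds for all $r\ge r_0$. Comparing with (\ref{u}),
we find $4kb\ge\epsilon$, and so $Q>0$.

Finally, $I=0$ would make $\Sigma_-$ totally geodesic in $X$, which contradicts
(\ref{bend}) with $q>0$. We conclude that {\it every isolated static solution
with $\tau\ge0$, other than the background, obeys}
\be
0<Q<\frac13\,G_4E .
\label{main}
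\ee
All such objects anti-gravitate at sufficiently large distances. This includes
black holes with no matter at all, although the source of the linear theory
vanishes for them. All of them also have $E>0$.

Let us show that exact solutions of this kind exist, and that the constant $1/3$
cannot be lowered. We cut the exterior out of a known vacuum metric, in the
spirit of the construction of relativistic disks \cite{BLK}. Take the Tangherlini
metric
\[
ds^2=\Big(\frac{1-\chi}{1+\chi}\Big)^2dt^2+(1+\chi)^2(dx^idx^i+dY^2),
\qquad \chi=\frac{m}{4(r^2+Y^2)} .
\]
Let $X$ be the region $Y\ge f(r)$, where $Y=f(r)$ is a minimal surface with
$f(0)=\lambda\gg\sqrt m$. Such surfaces are familiar as test branes
\cite{Frolov}. With $F=(1-\chi)(1+\chi)^2$, the equation for $f$ is
\[
\frac{r^2Ff'}{\sqrt{1+f'^2}}=\int_0^r r^2\,\partial_YF\,\sqrt{1+f'^2}\,dr .
\]
Put $L=\lambda+|r|$. For small $m/\lambda^2$ this equation defines a contraction
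on holomorphic functions with $f'=O(m|r|/L^3)$, in the union of the disk
$|r|<\lambda/2$ and the sector $|\arg r|<\pi/8$. The first iteration has
$\partial_YF=-m\lambda/2(r^2+\lambda^2)^2$, whence
\be
f=f_\infty+\frac qr+O(r^{-2}),\qquad
q=\frac{\pi m}8\big[1+O(m/\lambda^2)\big].
\label{fexp}
\ee
The region $X$ contains no horizon. The extrinsic curvature of its boundary is
\[
S^\mu{}_\nu=\partial_\mu\partial_\nu f
+\frac{m\lambda}{2(r^2+\lambda^2)^2}\,{\rm diag}(-2,1,1,1)+O(m^2/L^4).
\]

Since $\tr S=0$, the induced metric and the extrinsic curvature $k+S$ satisfy
the Gauss and Codazzi constraints of the slab. We evolve them in $w$ using
(\ref{evol}), written as a first order quasi-linear system for
$e^{-2kw}\gamma-\delta$, its gradient and $S$. The data are analytic in complex
balls of radius proportional to $L$. After $x^i$ is rescaled by $L$, each
derivative term in the system carries a factor $1/L$. So for $\lambda$ large
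enough, depending on $k$ and $z_c$, and for $m$ small, the Cauchy--Kovalevskaya
theorem \cite{CK} gives a static solution for $0\le w\le z_c+1/k$ in each ball.
These solutions agree on overlaps, preserve the constraints, and obey the same
bounds as the data, namely $e^{-2kw}\gamma-\delta=O(m/L^2)$ and $S=O(m/L^3)$.
Equation (\ref{evol}) then gives $S(w)=e^{-4kw}S(0)+O(m/L^4)$, with a constant
independent of $\lambda$.

We place $\Sigma_+$ at $u=a_+^{-2}(f-f_\infty)$ and define $T^\mu{}_\nu$ by
(\ref{junc}). It is conserved by the Codazzi equation. The terms containing
$\partial_\mu\partial_\nu f$ cancel, and we obtain
\[
T^\mu{}_\nu=\frac{3m\lambda}{8\pi G_5a_+^4(r^2+\lambda^2)^2}
\Big[{\rm diag}(-1,0,0,0)+O(1/\lambda)+O(m)\Big]
\]
uniformly in $r$, where only the constant in $O(m)$ depends on $\lambda$. We fix
$\lambda$ large and then take $m$ small. The result is an exact isolated solution
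describing an extended star with small stresses, which obeys $\tau>0$ and the
dominant energy condition. By (\ref{fexp}), the ratio $3Q/G_4E=8q/\pi m$ tends to
$1$ as $m\to0$.

The sum rule also gives the first non-linear correction for a weak source, for
which only the linear field is needed. Consider a spherical source of mass $M$,
and let $\psi$ be the perturbation of $\ln N$, Fourier transformed in $x^i$. In
$X$ it is $\psi_0(p)e^{-py}$. In $W$ the $tt$ component of (\ref{evol}) reads
$\partial_w(e^{4kw}\partial_w\psi)=p^2e^{2kw}\psi$. The boundary conditions are
$\partial_w\psi=p\psi_0$ at $w=0$ and $\partial_w\psi=-8\pi G_5\rho/3$ at
$w=z_c$. For $p\ll k$, and for wavelengths larger than the source, integration
across the slab yields
\[
\psi_0=-\frac{8\pi G_5a_+M}{3\,(p+\ell p^2)},\qquad
\ell=\frac{a_+^2-1}{2k}.
\]
The limit $p\to0$ confirms that $E=M$ at this order.

By (\ref{boch}), $|\nabla y|=1$ at first order. So $\nabla\nabla y$ is a
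transverse-tracefree four-dimensional tensor with $tt$ component
$\partial_y\psi$, and
$I=\frac34\int p\,|\psi_0|^2\,d^3p/(2\pi)^3$. Let $r_*$ be the larger of $a_+/k$
and the proper size of the source. For $r_*\ll r_c$ we obtain, at second order
and to logarithmic accuracy,
\be
Q\simeq\frac13\,G_4E\,\Big(1-\frac8\pi\,\frac{G_4E}{r_c}\,\ln\frac{r_c}{r_*}\Big).
\label{second}
\ee
The correction is thus governed by the ratio of the gravitational radius to
$r_c$. It need not be small for arbitrary solutions. In the degenerate case $z_c=0$ the
three branes merge into a tensionless one, and a Tangherlini black hole bisected
by it has $Q=0$. The two terms in (\ref{sum}) then cancel exactly.

Our results concern static solutions only. For rotating or time-dependent ones
$\tr S^2$ and $|\nabla\nabla y|^2$ are not sign-definite, and both arguments
fail. Equation (\ref{main}) therefore does not cure the ghost of
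Ref.~\cite{PRZ}, nor does it imply stability. It does show that negative energy
cannot be stored in an isolated static lump when $\tau\ge0$. We have not proved that
matter-free black holes exist in this model for $z_c>0$. What we have proved is
that any such isolated black hole carries repulsive scalar hair.

Finally, the cancellation leading to (\ref{min}) occurs at any tuned brane
between two regions with different slopes of the warp factor. It holds, for
instance, in the model of Kogan et al.\ \cite{Kogan}, where Ref.~\cite{GRS}
suggested that anti-gravity might also arise. There, however, a massless graviton
adds an attractive $1/r$ term, and our argument does not determine the sign of the
total force.

\end{document}
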